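# An elementary proof of the Freedman–Howards–Wu extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman, Howards and Wu proved that an incompressible surface in the boundary of a 3-manifold can be enlarged by a band and remain incompressible, apart from the obvious exceptions. Their proof rests on two handle addition theorems and two theorems on Dehn filling. We give a short, self-contained proof by cutting and pasting disks. The core of the band is found by flipping an edge of an ideal triangulation.

## 1. Introduction

We work in the PL category. A *compressing disk* for a surface $X\subset\partial M$ is a properly embedded disk in $M$ whose boundary lies in $X$ and bounds no disk in $X$. If there is none, $X$ is *incompressible*.

**Theorem** ([FHW, Theorem 1]). *Let $M$ be a compact, connected, orientable, irreducible 3-manifold, and let $F\subset\partial M$ be a compact incompressible surface with no disk component. Let $G$ be a component of $\partial M-\operatorname{Int}F$ that has nonempty boundary and is not an annulus. Then either*

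1. *there is a properly embedded arc $\gamma\subset G$ such that $F_\gamma=F\cup N(\gamma)$ is incompressible, or*
2. *$(M,F)\cong(F\times I,F\times 1)$.*

Here $N(\gamma)$ is a band in $G$ with core $\gamma$. The conditions that $M$ is connected and $\partial G\neq\emptyset$ are tacit in the arXiv version of [FHW] and explicit in the published one.

**Previous work.** The only proof of the full theorem that I know is the original one. It treats three cases separately: $G$ is a pair of pants, $G$ is parallel into $F$, or $G$ contains a suitable curve that is not parallel into $F$. It uses

- the handle addition lemma, in the form due to Casson and Gordon [CG];
- Wu's generalized handle addition theorem [W1];
- Wu's theorem on Dehn fillings that make a surface compressible [W2];
- Theorem 2.4.3 of Culler, Gordon, Luecke and Shalen [CGLS].

Later, Li [L] and Masur and Schleimer [MS] bounded the diameter of the projection of the disk complex to certain boundary subsurfaces, with $I$-bundle exceptions. Those results require hypotheses that are not available here. A diameter bound also gives no information for a pair of pants, which has only six essential arcs.

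**What is new.** The proof below uses none of these results, nor the loop theorem or Dehn's lemma. It has no case division by the topology of $G$, and it does not matter whether $G$ is compressible.

The new step is Lemma 2. Take a compressing disk for $F\cup G$ that crosses $\partial G$ the least positive number of times, and flip one of its arcs in a triangulation of $G$. The lemma says that either the new arc satisfies (1), or one of the two adjacent triangles is bounded by product arcs. The theorem follows by choosing the triangulation well.

The technique of surgering a minimal disk and counting corners comes from Li's work; see the account in [Z, §2] and compare [MS, §12]. Lemma 1 is standard material on product disks in the sense of Gabai [G], and a special case appears in the proof of [FHW, Theorem 4]. Everything we need from these sources is proved here. We do not address the supplementary results of [FHW] on Dehn twists and prescribed endpoints.

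## 2. Polygons and product arcs

Put $S=F\cup G$. No component of $\partial F$ bounds a disk in $\partial M$, since it would then bound a disk component of $F$. In particular $G$ is not a disk, so $\chi(G)<0$. A properly embedded arc in a surface is *essential* if it does not cut off a disk.

### Polygons

A *polygon* is a properly embedded disk $E\subset M$ whose boundary lies in $\operatorname{Int}S$ and crosses $\partial G$ transversely in $2n(E)>0$ points, its *corners*. The corners divide $\partial E$ into *sides*, which are alternately arcs in $F$ and arcs in $G$. A polygon is *essential* if it is a compressing disk for $S$. It is *minimal* if it is essential and minimizes $n$ among essential polygons.

**(P1)** *A polygon with at most one inessential side is essential.*

Suppose its boundary bounds a disk $B\subset S$. Then $B\cap\partial G$ is a nonempty union of arcs. These cut off at least two outermost pieces of $B$, and each such piece exhibits an inessential side.

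**(P2)** *The $G$-sides of a minimal polygon $E$ are essential. If $n(E)\ge2$, so are its $F$-sides.*

Pushing an outermost inessential side across $\partial G$ removes two corners. If $n(E)\geq 2$, this contradicts minimality. If $n(E)=1$ and the side lies in $G$, it produces a compressing disk for $F$.

**(P3)** *If $\gamma\subset G$ is an essential arc, every compressing disk for $F_\gamma$ is isotopic, through such disks, to an essential polygon whose $G$-sides are parallel copies of $\gamma$ in $N(\gamma)$.*

Straighten the boundary in the band. At least one strand remains, since $F$ is incompressible. Neither $F_\gamma$ nor $G$ cut along $\gamma$ has a disk component, so a curve that bounds no disk in $F_\gamma$ bounds none in $S$.

A *product disk* is a polygon with $n=1$ whose $G$-side is essential. That side is a *product arc*. Product disks are minimal, by (P1). An arc parallel to a product arc is a product arc.

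### Triangulations

A *triangulation* of $G$ is a system of disjoint essential arcs, its *edges*, that cuts $G$ into hexagons. Each hexagon has three edges alternating with three arcs of $\partial G$. An edge may occur twice on one hexagon, and is then counted twice there. Since $\chi(G)<0$, every system of disjoint, pairwise nonparallel essential arcs extends to a triangulation.

An edge $a$ is *flippable* if it lies on two different hexagons. Gluing these along $a$ gives an octagon. The *flip* of $a$ is the other diagonal of this octagon: the arc that crosses $a$ once and joins the two arcs of $\partial G$ opposite $a$. Replacing $a$ by its flip gives another triangulation.

**Lemma 1.**

(a) *Disjoint product arcs are the $G$-sides of disjoint product disks.*

(b) *If two of the three edges of a hexagon are product arcs, so is the third.*

(c) *If all edges of a triangulation are product arcs, then $(M,F)\cong(F\times I,F\times1)$.*

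*Proof.* (a) Choose the disks one at a time. A new disk $E$ meets the earlier ones in circles and in arcs with both ends in $F$. If it meets an earlier disk $E'$, then an innermost circle or an outermost arc cuts off a subdisk of $E'$ that misses the $G$-side of $E'$. Surger $E$ along this subdisk and keep the disk containing the $G$-side of $E$. This reduces the number of intersection curves. Repeat until there are none.

(b) Push the two edges slightly into the hexagon and apply (a). Band the two disks together along the arc of $\partial G$ that lies between them in the hexagon. The result is a product disk whose $G$-side is parallel to the third edge.

(c) Cut $M$ along disjoint product disks, one for each edge. This gives an irreducible manifold $M^*$ and cuts $F$ into a surface $F^*$. In $\partial M^*$, each hexagon $h$ and the three adjoining copies of product disks form a disk $h^+$, whose boundary is a component of $\partial F^*$.

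Since $F$ is incompressible, $\partial h^+$ bounds a disk $h^-\subset F$. The arcs along which $F$ was cut end on $\partial F$, so none lies inside $h^-$. Hence $h^-$ is a component of $F^*$, and the sphere $h^+\cup h^-$ bounds a ball component of $M^*$. As $M$ is connected, every component of $M^*$ contains a copy of a product disk, and so is one of these balls.

Write each product disk as $b\times I$, where $b\times1$ is its $F$-side. These identifications extend to an identification of each ball with $h^-\times I$, where $h^-=h^-\times1$. Regluing gives $F\times I$. ∎

## 3. The flip lemma

**Lemma 2.** *Let $E$ be a minimal polygon, and fix a triangulation of $G$ such that every $G$-side of $E$ is parallel to an edge. Let $a$ be a flippable edge parallel to a $G$-side of $E$, and let $\gamma$ be its flip. If $F_\gamma$ is compressible, then one of the two hexagons adjacent to $a$ has three product edges.*

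*Proof.* Put $n=n(E)$. Isotope $E$ so that its $G$-sides run close to the edges. Then $\gamma$ crosses the sides $a_1,\dots,a_k$ parallel to $a$ once each, in this order, and misses the other sides. We may assume that each $a_i$ meets $N(\gamma)$ in a single arc across the band.

The segments of $\gamma$ from $\partial G$ to $a_1$ and from $a_k$ to $\partial G$ are its *tails*. We use the same word for parallel copies of $\gamma$. Each tail crosses one of the two hexagons adjacent to $a$. The property of a flip that we need is this:

> $(*)$ A tail, followed by one or the other half of the side $a_i$ on which it ends, gives two arcs. They are parallel to the other two edges of its hexagon, and so are essential.

Choose a compressing disk $D$ for $F_\gamma$ as in (P3), transverse to $E$, so that $(n(D),|D\cap E|)$ is lexicographically least. Every $G$-side of $D$ meets $E$.

**Step 1. Every component of $D\cap E$ is an arc joining two different sides of $E$.**

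A circle innermost in $E$ could be removed by surgering $D$, so there are no circles. Suppose an arc has both ends on one side $s$ of $E$. Take an outermost such arc, and surger $D$ along the subdisk of $E$ between it and $s$. The two resulting disks have boundary in $F_\gamma$, and at least one is a compressing disk for $F_\gamma$.

If $s\subset F$, this disk has no more $G$-sides than $D$ and fewer intersections with $E$. If $s\subset G$, the surgery turns two adjacent strands in $N(\gamma)$ into U-turns. These can be pulled back into $F$, so the disk has fewer $G$-sides than $D$. Both outcomes contradict the choice of $D$.

**Step 2. Counting corners.**

The arcs of $D\cap E$ cut $D$ into *regions*. Let $\Delta$ be any outermost region, bounded by an arc $\alpha$ of $D\cap E$ and an arc $\beta\subset\partial D$. Let $c$ be the number of corners on $\beta$. Since $\beta$ contains no whole $G$-side of $D$, we have $c\le2$. If $c=1$, then $\beta$ consists of a tail and part of an $F$-side. If $c=2$, it consists of two tails joined by an $F$-side.

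Cut $E$ along $\alpha$ and attach $\Delta$ to each piece. By Step 1 each piece contains a corner. We therefore obtain two polygons $E_1,E_2$, with
$$n(E_1)+n(E_2)=n+c .$$

If $c=0$, both have fewer corners than $E$. At least one is essential, because $\partial E$ is not null-homotopic in $S$. This contradicts minimality, so $c\geq1$.

Suppose $n=1$. By Step 1, $\alpha$ joins the $G$-side of $E$ to the $F$-side, so $c=1$ and $n(E_1)=n(E_2)=1$. By $(*)$, the $G$-sides of $E$, $E_1$ and $E_2$ are parallel to the three edges of a hexagon adjacent to $a$. This proves the lemma when $n=1$.

We finish by showing that $n\ge2$ is impossible. In that case all sides of $E$ are essential, by (P2). Apart from one $F$-side, every side of $E_i$ is a side of $E$ or an arc as in $(*)$. By (P1), both $E_1$ and $E_2$ are essential. Hence
$$2n\le n+c\le n+2,$$
which forces $n=c=2$. The two tails in $\beta$ end on different sides of $E$, so also $k=2$.

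**Step 3. Excluding $n=k=2$.**

Now each $G$-side of $D$ consists of two tails and a *middle segment*, which crosses the rectangle $Q\subset G$ between $a_1$ and $a_2$. By Step 2, every outermost region has $c=2$, and has one tail ending on $a_1$ and one ending on $a_2$.

Such a region lies on one side of $E$ along its arc $\alpha$. So $Q$ is attached to the opposite side of $E$ along both $a_1$ and $a_2$. Thus $A=E\cup Q$ is two-sided. Since $M$ is orientable, $A$ is an annulus.

Consider the tree dual to the arcs of $D\cap E$ in $D$. Its leaves are the outermost regions. Let $R$ be the second region along a longest path in this tree. Then $R$ is adjacent to a leaf, and at most one of its neighbors is not a leaf.

The curve $\partial R$ consists of $r$ arcs of $D\cap E$ alternating with $r$ arcs of $\partial D$. Each of the latter shares an endpoint with an arc that separates $R$ from a leaf. At that endpoint it continues a tail, so it is a middle segment. In particular $r\ge2$, since otherwise $R$ would be an outermost region with $c=0$.

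By Step 1, each of the $r$ arcs of $D\cap E$ in $\partial R$ joins $a_1$ to $a_2$. So $\partial R$ crosses $E$ from $a_1$ to $a_2$, returns across $Q$, and does this $r$ times. It is therefore a simple closed curve in the annulus $A$ with winding number $r\geq2$, which is impossible. ∎

## 4. Proof of the theorem

Assume that $F_\gamma$ is compressible for every essential arc $\gamma\subset G$. By Lemma 1(c), it suffices to find a triangulation made of product arcs.

**There is a product arc.** By (P3) there is an essential polygon, and hence a minimal one, $E$. By (P2) there is a triangulation in which every $G$-side of $E$ is parallel to an edge. Let $a$ be an edge parallel to such a side.

We may take $a$ to be flippable. Otherwise $a$ occurs twice on one hexagon, whose third edge $\ell$ is then flippable. If $\ell$ is parallel to a $G$-side of $E$, use $\ell$ in place of $a$. If it is not, flip $\ell$, which puts the two occurrences of $a$ on different hexagons.

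Lemma 2 now gives a product arc.

**There is a triangulation made of product arcs.** Among triangulations with at least one product edge, choose one with the fewest product edges. Suppose it also has a non-product edge. Since $G$ is connected, some hexagon $h$ has edges of both kinds. By Lemma 1(b), exactly one of the three edges of $h$ is a product arc. Call it $a$. It occurs only once on $h$, so it is flippable.

Apply Lemma 2 to a product disk with $G$-side $a$. The hexagon it provides is not $h$, so the other hexagon $h'$ adjacent to $a$ has three product edges.

Now flip $a$. The new edge lies on a hexagon together with a product edge of $h'$ and a non-product edge of $h$. By Lemma 1(b), it is not a product arc. So the flip lowers the number of product edges. That number stays positive, because the other edges of $h'$ remain. This contradicts the choice of the triangulation.

Hence every edge is a product arc, and $(M,F)\cong(F\times I,F\times1)$. ∎
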